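\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\coal}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ATL}{\ensuremath{\mathrm{ATL}}}
\newcommand{\ATLS}{\ensuremath{\mathrm{ATL}^{*}}}
\newcommand{\SLK}{\ensuremath{\mathrm{SLK}}}
\newcommand{\NEXP}{\ensuremath{\mathrm{NEXPTIME}}}
\newcommand{\PN}{\ensuremath{\mathrm{P}^{\mathrm{NEXPTIME}}}}
\newcommand{\TOWER}{\ensuremath{\mathrm{TOWER}}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\Reg}{\mathit{Reg}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\Prot}{\mathit{Prot}}
\newcommand{\Init}{\mathit{Init}}
\newcommand{\Trn}{\mathit{Trn}}
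\newcommand{\Bit}{\mathit{Bit}}
\newcommand{\ok}{\mathsf{ok}}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\tow}{tow}

\title{\bf Verifying Strategic Abilities in Succinct Systems\\ with Unbounded Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study model checking of strategic abilities under imperfect information in succinct systems whose variables may hold data from an unbounded domain. Agents see the exact values that they observe, and their uniform memoryless strategies are arbitrary functions of these values. We show that \ATL\ and \ATLS\ are decidable over the ordered rationals, under both objective and subjective semantics. They are \PN-complete, exactly as for Boolean variables. The proof uses Milliken's tree theorem to replace any winning strategy by a finite table. The same bound holds over the reals with Borel strategies, whereas with arbitrary strategies one fixed instance is equivalent to the continuum hypothesis. Over finite domains with equality, every formula has a computable cutoff. Truth over all large domains is \PN-complete, and truth over all domains is \TOWER-complete. Safety abilities are also decidable for any number of agents with private states. In contrast, data make epistemic strategy logic (\SLK) undecidable.
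\end{abstract}

\section{Introduction}

A typical requirement on a multi-agent system says that some coalition can enforce a goal even though each member sees only part of the state. Alternating-time Temporal Logic (\ATL) and its extension \ATLS\ express such requirements~\cite{AHK}. Under imperfect information, their model-checking problem is undecidable when agents have perfect recall~\cite{DT}. Verification therefore usually relies on uniform memoryless strategies, which map an agent's current observation to an action~\cite{Schobbens,MCMAS}.

A model checker receives a program, not a list of states. Following~\cite{HLW,HCS}, He, Mittelmann, Murano and Thielscher~\cite{HMMT} determined the cost of this succinctness for programs over Boolean variables. They proved that \ATL\ and \ATLS\ are \PN-complete and that \SLK\ is $\mathrm{AEXP}(\mathit{poly})$-complete. Their algorithms first build the whole state space, and they ask whether verification can do without this step.

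In many protocols, most of the state space comes from data such as identifiers, prices and time stamps. A Boolean program must fix a range for these values. The strategies to be searched grow with the range, and the verdict says nothing about other ranges. For temporal logic there is a classical remedy: if a program only copies and compares data, it suffices to remember how the stored values compare~\cite{Wolper,DD}. Under imperfect information this remedy fails. The program may treat all values alike, but a strategy is free to tell them apart, and sometimes it must. Example~\ref{ex:sensor} gives a game that can be won over the rationals, although every strategy that only compares the observed values loses.

We show that the data domain can nevertheless be eliminated. We add registers to the succinct systems of~\cite{HMMT}. Action sets remain finite, but the coalition, the pattern of observations and the way strategies depend on data are unrestricted. Our main result, Theorem~\ref{th:main}, is that full \ATLS\ over $(\Q,<)$ is decidable and has the same complexity as over Boolean variables. The proof has two parts. First, when rationals are written as binary words, a coalition that can win can do so by looking only at how the observed words branch. Second, one can decide whether a strategy of this kind admits an infinite losing play. To our knowledge, this is the first complete decision procedure for \ATLS\ with uniform strategies over systems with unbounded observable data.

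Table~\ref{tab:results} lists the other results. They cover real-valued data, all finite ranges at once, and the extensions at which decidability is lost. We also obtain a decision procedure for safety goals when the data values are themselves agents with private states.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|c|c|}
\hline
Data domain & \ATL\ and \ATLS & \SLK\\
\hline
None (Boolean variables) & \PN~\cite{HMMT} & $\mathrm{AEXP}(\mathit{poly})$~\cite{HMMT}\\
\hline
$(\Q,<)$ & \PN\ (Thm.~\ref{th:main}) & undecidable (Thm.~\ref{th:undec})\\
$(\R,<)$, Borel strategies & \PN\ (Thm.~\ref{th:reals}) & --\\
$(\R,<)$, all strategies & independent of ZFC (Thm.~\ref{th:reals}) & --\\
$([n],=)$, all large $n$ & \PN\ (Thm.~\ref{th:cutoff}) & undecidable (Thm.~\ref{th:undec})\\
$([n],=)$, all $n$ & \TOWER\ (Thm.~\ref{th:tower}) & undecidable (Thm.~\ref{th:undec})\\
\hline
\end{tabular}
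\caption{Model checking succinct systems with data. Complexity classes denote completeness. The \ATL\ and \ATLS\ results hold under both semantics.}
\label{tab:results}
\end{table}

Section~2 defines the systems and Section~3 the logic and its decision problems. Section~4 reduces formulas to games. Section~5 proves the complexity results. Section~6 compares them with earlier work, and Section~7 concludes.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. A \emph{constraint} is a Boolean combination of Boolean variables and of comparisons $x<y$ and $x=y$ between registers.

\begin{definition}
A \emph{succinct data system} is a tuple
\[\Sys=\langle \mathit{Ag},\Var,\Reg,\Init,\Trn,\{\Var_a,\Reg_a,\Act_a,\Prot_a\}_{a\in \mathit{Ag}}\rangle,\]
where:
\begin{itemize}
\item $\mathit{Ag}$ is a finite set of agents, $\Var$ is a finite set of Boolean variables, and $\Reg$ is a set of $d$ registers.
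\item $\Var_a\subseteq\Var$ and $\Reg_a\subseteq\Reg$ are the variables and registers that $a$ observes.
\item $\Act_a$ is a finite non-empty set of actions, each represented by a Boolean action variable.
\item $\Init$ is a constraint over $\Var\cup\Reg$.
\item $\Prot_a$ is a constraint over $\Var_a\cup\Reg_a$ and the action variables of $a$.
\item $\Trn$ is a constraint over $\Var\cup\Reg$, its primed copy, and all action variables.
\end{itemize}
It is an \emph{equality system} if $<$ does not occur in it.
\end{definition}

Given a linear order $D$, the induced system $\I_D$ has states $s=(\nu,u)$, where $\nu$ is a valuation of $\Var$ and $u\in D^d$. The initial states are those satisfying $\Init$. The \emph{observation} $o_a(s)$ is the restriction of $s$ to $\Var_a\cup\Reg_a$, so it contains the exact data values. An action is \emph{legal} at an observation if together they satisfy $\Prot_a$. There is a transition from $s$ to $s'$ under a joint action if each component is legal and $\Trn$ holds.

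We assume that the induced systems are \emph{well formed}: at each reachable state every agent has a legal action, and every legal joint action has a successor. The succinct systems of~\cite{HMMT} are the case $d=0$.

An action can make the system copy a register or draw a new value between two stored ones. The value drawn is then chosen by the nondeterminism of the system. Agents with bounded memory are modelled by additional variables and registers that they observe and update.

The \emph{type} of a state $(\nu,u)$ consists of $\nu$ and the truth values of all comparisons between entries of $u$. For equality systems over $[n]$, only equalities are recorded. There are exponentially many types.

\section{Strategic Abilities over Data Domains}

The formulas of \ATLS\ are given by
\begin{align*}
\varphi&::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\coal{A}_o\psi\mid\coal{A}_s\psi,\\
\psi&::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid\mathrm{X}\psi\mid\psi\,\mathrm{U}\,\psi,
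\end{align*}
where $A\subseteq \mathit{Ag}$ and $p$ is a variable or a comparison. In \ATL, each coalition operator is followed by a single temporal operator. We abbreviate $\top\,\mathrm{U}\,\psi$ by $\mathrm{F}\psi$.

A \emph{strategy} of $a$ is a function from her observations to $\Act_a$ that is legal at the observations of reachable states. A \emph{profile} $\sigma$ for $A$ gives a strategy $\sigma_a$ to each $a\in A$. Its \emph{outcomes} are the infinite sequences of transitions in which the members of $A$ follow it.

The \emph{start states} of $s$ under the objective semantics ($\eta=o$) consist of $s$ alone. Under the subjective semantics ($\eta=s$), they are the reachable states $s'$ with $o_a(s')=o_a(s)$ for some $a\in A$. The formula $\coal{A}_\eta\psi$ holds at $s$ if there is a profile for $A$ all of whose outcomes from start states satisfy $\psi$. The other operators have their usual meaning. We write $\I_D\models\varphi$ if $\varphi$ holds at all initial states.

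\begin{definition}
The following problems take a system $\Sys$ and a formula $\varphi$ as input.
\begin{itemize}
\item $\MC_\Q$ asks whether $\I_\Q\models\varphi$.
\item $\MC_\R$ asks whether $\I_\R\models\varphi$ when all strategies are required to be Borel functions.
\item $\MC_\infty$ asks whether $\I_{[n]}\models\varphi$ for all sufficiently large $n$.
\item $\MC_\forall$ also takes a number $n_0$, and asks whether $\I_{[n]}\models\varphi$ for all $n\ge n_0$.
\end{itemize}
In the last two problems, $<$ occurs in neither $\Sys$ nor $\varphi$.
\end{definition}

\begin{example}\label{ex:sensor}
A monitor $m$ observes the readings $x_1,x_2,x_3$ of three sensors, and can tell the initial states from later ones. In the first step the environment picks arbitrary readings, a faulty sensor $i$ and a direction. The last two choices are hidden. In each later step $m$ names a sensor. If it is not $i$, then $\mathsf{goal}$ becomes true for good. Otherwise $x_i$ moves strictly in the chosen direction and the other readings stay unchanged.

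A strategy is a partition of $D^3$ into sets $E_1,E_2,E_3$. Every infinite subset of a linear order contains an infinite strictly monotone sequence. Hence the strategy enforces $\mathrm{F}\,\mathsf{goal}$ iff
\begin{equation}\label{eq:lines}
\text{for each $i$, every line parallel to the $i$-th axis meets $E_i$ in a finite set.}
\end{equation}
Over $\Q$, a strategy that only compares readings names the same sensor whenever $x_1<x_2<x_3$, so it loses. Yet $m$ can win. She fixes an enumeration of $\Q$ and names a sensor whose reading comes first in it.
\end{example}

\section{From Formulas to Games}

This section reduces model checking to finding winning profiles for single coalition operators.

\begin{lemma}\label{lem:types}
Let $D$ be $\Q$ or $\R$, or let $\Sys$ be an equality system and $D=[n]$ with $n\ge 2d$.
\begin{enumerate}
\item[(a)] Whether a state is reachable depends only on its type. The reachable types are computable in exponential time and do not depend on $n$.
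\item[(b)] Whether a reachable state satisfies a state formula depends only on its type.
\end{enumerate}
\end{lemma}
\begin{proof}
Two states of the same type are related by an order automorphism of $D$, or by a permutation in the finite case. This map preserves initial states, transitions and indistinguishability. It sends strategies to strategies, and Borel strategies to Borel strategies. This gives (b) and the first claim of (a). A transition involves at most $2d$ values, so whether it can lead from one type to another does not depend on $n$. The reachable types are found by searching the resulting graph of types.
\end{proof}

A \emph{game} consists of a reachable state $s_0$, a coalition $A$, a semantics $\eta$, and an LTL formula $\psi$ whose propositions denote sets of types. The data values in $s_0$ are its \emph{constants} $c_1<\dots<c_k$. A profile \emph{wins} if all its outcomes from the start states of $s_0$ satisfy $\psi$. By Lemma~\ref{lem:types}, evaluating a coalition operator whose state subformulas have been evaluated amounts to solving one game for each reachable type.

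A game can be played over any linear order that contains its constants. We keep the constraints of $\Sys$ and treat a state as reachable if its type is reachable.

\begin{lemma}\label{lem:transfer}
Let $f:D'\to D$ be an order embedding that fixes the constants. If $\sigma$ wins over $D$, then $\sigma\circ f$ wins over $D'$. Here $\sigma\circ f$ applies $f$ to the observed data and then follows $\sigma$.
\end{lemma}
\begin{proof}
The map $f$ preserves types, legality and transitions. It preserves start states because all data observed in $s_0$ are constants. It therefore maps each outcome of $\sigma\circ f$ from a start state to an outcome of $\sigma$ from a start state with the same sequence of types.
\end{proof}

Fix a B\"uchi automaton of exponential size for $\neg\psi$~\cite{VW}. A \emph{configuration} is a pair $(q,u)$, where $u\in D^d$ and the \emph{control} $q$ consists of a valuation of $\Var$ and an automaton state. The \emph{configuration graph} of $\sigma$ is the usual product of the automaton with the transitions in which $A$ follows $\sigma$. Its initial configurations combine a start state with an initial automaton state. A control is \emph{accepting} if its automaton state is. Thus $\sigma$ loses iff some infinite path from an initial configuration visits an accepting control infinitely often.

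\begin{lemma}\label{lem:census}
Suppose that a game is won iff some table of exponential size passes a fixed exponential-time test, both bounds being in $|\Sys|+|\varphi|$. Then model checking is in \PN.
\end{lemma}
\begin{proof}
We use the census technique of Hemachandra~\cite{Hemachandra}. List the coalition subformulas $\theta_1,\dots,\theta_m$ of $\varphi$, inner ones first. Let $n_i$ be the number of reachable types satisfying $\theta_i$. It has polynomially many bits.

Given $n_1,\dots,n_{i-1}$ and $K$, a \NEXP\ machine can test whether $n_i\ge K$. For $j=1,\dots,i-1$ in turn, it guesses $n_j$ distinct types with a table for each, and tests the tables using the sets already found. Since $n_j$ is the exact count, a successful run has found exactly the types satisfying $\theta_j$. The machine then guesses and tests $K$ types for $\theta_i$. Binary search yields each $n_i$, and one further query evaluates $\varphi$ at the initial types.
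\end{proof}

\section{Complexity of Model Checking with Unbounded Data}

We first develop the finite description of data tuples on which the main theorem rests.

\subsection{Skeletons and Expanding Pairs}\label{sec:skeletons}

Let $T=\{0,1\}^*$. We write $w\sqsubseteq z$ if $w$ is a prefix of $z$, and $w\wedge z$ for the longest common prefix. Positions in words start at $0$. We order $T$ by identifying $w$ with the binary fraction $0.w1$. This order is countable, dense and has no endpoints, so it is isomorphic to $\Q$.

A \emph{stretching} is a map $e:T\to T$ for which there is a strictly increasing $\ell:\mathbb N\to\mathbb N$ with
\[|e(w)|=\ell(|w|)\qquad\text{and}\qquad e(w)b\sqsubseteq e(wb)\qquad(w\in T,\ b\in\{0,1\}).\]
A stretching preserves the order and $\wedge$, and moves the letter at position $t$ to position $\ell(t)$. Stretchings are closed under composition. Their images are the infinite strong subtrees of $T$, so Milliken's theorem~\cite{Milliken,Todorcevic} takes the following form.

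\begin{quote}
\textbf{Milliken's tree theorem.} Fix $h$, and give each stretching one of finitely many colours, depending only on its restriction to words of length at most $h$. Then there is a stretching $e$ such that $e\circ f$ has the same colour for all stretchings $f$.
\end{quote}

View a tuple $u=(u_1,\dots,u_r)$ of words as a matrix whose rows may have different lengths. Its \emph{critical positions} $l_1<\dots<l_h$ are the numbers $|u_i\wedge u_j|$, where $i=j$ is allowed. There are at most $2r-1$ of them. The \emph{skeleton} $\sk(u)$ is obtained by deleting all other columns. Its words have length less than $2r$, so there are $2^{O(r^2)}$ skeletons of $r$-tuples.

\emph{Gap} $g$ of $u$ is the sequence of columns strictly between $l_{g-1}$ and $l_g$. Gap $1$ consists of the columns before $l_1$. The rows present in gap $g$ are those of length at least $l_g$. Two of them lie in the same \emph{branch} of the gap if $|u_i\wedge u_j|\ge l_g$. The branches are determined by the skeleton, and every column of a gap is constant on each branch. Conversely, filling the gaps of a skeleton with arbitrary columns that are constant on branches gives a tuple with that skeleton and those gaps.

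\begin{lemma}\label{lem:skeleton}
Let $u$ and $v$ be tuples of words.
\begin{enumerate}
\item[(a)] $\sk(e(u))=\sk(u)$ for every stretching $e$.
\item[(b)] If $\sk(u)=\sk(v)$ and each gap of $u$ is a subsequence of the corresponding gap of $v$, then $v=e(u)$ for some stretching $e$. In particular, every tuple is a stretched copy of its skeleton.
\item[(c)] If $\sk(u)=\sk(v)$, then $f(u)=f'(v)$ for some stretchings $f,f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The critical positions of $e(u)$ are the numbers $\ell(l_g)$, and they carry the same columns as before.

(b) The tuple $u$ arises from $v$ by deleting columns that are not critical. Let $\ell$ enumerate the remaining positions. Then $v_i(\ell(t))=u_i(t)$ and $|v_i\wedge v_j|=\ell(|u_i\wedge u_j|)$. If $w\sqsubseteq u_i$, let $e(w)$ be the prefix of $v_i$ of length $\ell(|w|)$. By the second identity, this does not depend on $i$. For every other word $wb$, let $e(wb)$ be $e(w)b$ padded with zeros to length $\ell(|wb|)$. Then $e$ is a stretching and $e(u_i)=v_i$.

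(c) Fill each gap of the common skeleton with the corresponding gap of $u$ followed by that of $v$, and apply (b) twice.
\end{proof}

By (c), anything that is unchanged by stretchings depends only on the skeleton. This applies to the order of the entries and to the skeletons of subtuples.

A cycle among skeletons need not come from an infinite sequence of tuples. For instance, a step that shortens a word cannot be repeated forever. The next definition identifies the steps that can be repeated.

\begin{definition}
Let $\sk(u)=\sk(v)$, with critical positions $l_1<\dots<l_h$ in $u$ and $l'_1<\dots<l'_h$ in $v$. Put $l_0=0$. The pair $(u,v)$ is \emph{expanding} if, for some $p\in\{0,\dots,h\}$:
\begin{itemize}
\item $l_g=l'_g$ for $1\le g\le p$, and $l_g<l'_g$ for $g>p$;
\item $|u_i\wedge v_i|\ge\min(l_p,|u_i|)$ for all $i$, that is, $u$ and $v$ agree at all positions below $l_p$.
\end{itemize}
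\end{definition}

\begin{lemma}\label{lem:expanding}\leavevmode
\begin{enumerate}
\item[(a)] Whether $(u,v)$ is expanding depends only on $\sk(u,v)$.
\item[(b)] Every infinite sequence of $r$-tuples contains an expanding pair $(u,v)$ with $u$ occurring before $v$.
\item[(c)] If $(u,v)$ is expanding, then $E(v)=e(E(u))$ for some stretchings $E$ and $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Besides requiring equal skeletons, the definition only compares lengths of common prefixes. Stretchings do not change these comparisons.

(b) Pass to a subsequence in which the skeleton is constant and each $l_g$ is constant or strictly increasing. The constant ones form an initial segment $l_1,\dots,l_p$. There are finitely many possibilities for the columns below $l_p$, so two members of the subsequence agree on them.

(c) We define $E$, together with its length function $\ell$, by induction on word length. Let $E$ be the identity on words of length at most $l_p$. For $|wb|=t>l_p$, put
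\[E(wb)=E(w)\,b\,B_t(wb).\]
Here the words $B_t(z)$, for $z\in\{0,1\}^t$, are the rows of a block whose columns list all maps $\{0,1\}^t\to\{0,1\}$, the whole list being repeated $\ell(t-1)+1$ times.

The tuples $E(u)$ and $E(v)$ have the same skeleton, and their first $p$ gaps are equal. Let $g>p$ and $t=l'_g$, so that $t>l_p$ and $l_g\le t-1$. Gap $g$ of $E(u)$ has at most $\ell(l_g)\le\ell(t-1)$ columns, each constant on branches.

Gap $g$ of $E(v)$ contains the positions strictly between $\ell(t-1)$ and $\ell(t)$. There, row $i$ reads $B_t(z)$, where $z$ is the prefix of $v_i$ of length $t$. Different branches have different prefixes $z$. Hence each repetition of the list contains every column that is constant on branches. It follows that gap $g$ of $E(u)$ is a subsequence of gap $g$ of $E(v)$, and Lemma~\ref{lem:skeleton}(b) provides $e$.
\end{proof}

\subsection{Complexity Results}

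\begin{theorem}\label{th:main}
$\MC_\Q$ is \PN-complete for \ATL\ and \ATLS, under both the objective and the subjective semantics.
\end{theorem}
\begin{proof}
\textbf{(Membership)} Fix a game. Its constants divide $\Q$ into $k+1$ open intervals, and we identify each interval with a copy of $T$. A data value is then either a constant or a word together with the index of its interval. A stretching acts on $\Q$ by fixing the constants and acting within each copy. This action is an order embedding.

We apply Section~\ref{sec:skeletons} to tuples of data values through the words of their non-constant entries. The skeleton keeps the constants and interval indices in place. Lemmas~\ref{lem:skeleton} and~\ref{lem:expanding} remain true, and there are exponentially many skeletons of tuples of length at most $3d$.

Call a profile \emph{canonical} if each action depends only on the observed Boolean values and on the skeleton of the observed data. A canonical profile is a table of exponential size. By Lemma~\ref{lem:census}, it suffices to show that such profiles are enough and that they can be tested in exponential time.

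\emph{Step 1: canonical profiles suffice.} Let $\sigma$ win. Colour a stretching $f$ by the list of all actions $\sigma_a(\nu,f(t))$. Here $a$ ranges over $A$, $\nu$ over the valuations of $\Var_a$, and $t$ over the skeletons of $|\Reg_a|$-tuples. There are finitely many colours, and the colour depends only on the restriction of $f$ to words of length at most $2d$. Let $e$ be given by Milliken's theorem. The profile $\sigma\circ e$ wins by Lemma~\ref{lem:transfer}.

Any observed tuple $u$ equals $f(\sk(u))$ for some stretching $f$. Therefore
\[(\sigma_a\circ e)(\nu,u)=\sigma_a\bigl(\nu,(e\circ f)(\sk(u))\bigr).\]
The right-hand side is an entry of the colour of $e\circ f$, which does not depend on $f$. So $\sigma\circ e$ is canonical.

\emph{Step 2: finite paths.} Fix a canonical table $\sigma$. Its legality can be checked on the states whose data tuple is a skeleton. In its configuration graph, stretchings change neither whether a pair of configurations is an edge nor whether a configuration is initial. Both properties can thus be tested on skeletons, and stretchings map paths to paths.

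Let $P$ be the set of triples $(q,q',\sk(u,v))$ such that a non-empty path leads from $(q,u)$ to $(q',v)$. We claim that $P$ is the least set that contains the triples of single edges and is closed under the following rule:
\begin{quote}
if $(u,v,w)$ is a skeleton, $(q,q',\sk(u,v))$ is in the set, and there is an edge from $(q',v)$ to $(q'',w)$, then add $(q,q'',\sk(u,w))$.
\end{quote}
Every triple of $P$ is generated, by induction on the length of the path: apply the rule to the skeleton of its first and last two data tuples.

For soundness, take a path from $(q,\hat u)$ to $(q',\hat v)$ with $\sk(\hat u,\hat v)=\sk(u,v)$. Lemma~\ref{lem:skeleton}(c) gives stretchings with $f(\hat u,\hat v)=f'(u,v)$. The image of the path under $f$, followed by the image of the edge under $f'$, leads from $(q,f'(u))$ to $(q'',f'(w))$. This proves the claim, and $P$ is computable in exponential time.

\emph{Step 3: infinite paths.} We claim that $\sigma$ loses iff $P$ contains triples $(q_0,q,(w,u))$ and $(q,q,(u',v))$ such that
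\begin{equation}\label{eq:criterion}
(q_0,w)\text{ is initial},\quad q\text{ is accepting},\quad \sk(u)=\sk(u'),\quad (u',v)\text{ is expanding}.
\end{equation}

$(\Rightarrow)$ Take a path from an initial configuration that visits an accepting control $q$ infinitely often. By Lemma~\ref{lem:expanding}(b), two of these visits after the first step form an expanding pair. The path up to the first of them and the path between them give the two triples.

$(\Leftarrow)$ Take paths witnessing the two triples. The end of the first and the beginning of the second have the same skeleton. By Lemma~\ref{lem:skeleton}(c), we can stretch both so that they join. We obtain a path $\rho$ from an initial configuration to some $(q,\hat u)$ and a non-empty path $\pi$ from $(q,\hat u)$ to some $(q,\hat v)$. The pair $(\hat u,\hat v)$ is expanding by Lemma~\ref{lem:expanding}(a). Choose $E$ and $e$ with $E(\hat v)=e(E(\hat u))$. Then the paths
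\[E(\rho),\quad E(\pi),\quad e(E(\pi)),\quad e^2(E(\pi)),\quad\dots\]
join into an infinite path that starts in an initial configuration and visits $q$ infinitely often. Hence $\sigma$ loses.

Condition~\eqref{eq:criterion} can be checked in exponential time, which completes the upper bound.

\noindent\textbf{(Hardness)} For $d=0$, the problem is \PN-hard for \ATL\ under either semantics by Theorems~4 and~5 of~\cite{HMMT}.
\end{proof}

The proof also solves synthesis. Whenever a coalition can win, a winning profile can be produced as a finite table. Since an equality system ignores the order, the theorem covers every countably infinite domain with equality as well. For real-valued data, the answer depends on which functions count as strategies.

\begin{theorem}\label{th:reals}\leavevmode
\begin{enumerate}
\item[(a)] $\MC_\R$ is \PN-complete for \ATL\ and \ATLS, under both semantics.
\item[(b)] If arbitrary strategies are allowed over $\R$, then $\coal{m}_\eta\mathrm{F}\,\mathsf{goal}$ holds in the system of Example~\ref{ex:sensor} iff the continuum hypothesis holds.
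\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is proved in Appendix~\ref{app:borel}. For (b), Sierpi\'nski~\cite{Sierpinski} showed that a partition of $\R^3$ satisfying~\eqref{eq:lines} exists iff the continuum hypothesis holds.
\end{proof}

We next turn to finite domains. Let $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$ and $\tow(j)=\exp_j(1)$. Let $\kappa\ge1$ bound the number of registers that a single agent observes.

\begin{theorem}\label{th:cutoff}
There is a polynomial $p$ such that, for every equality system $\Sys$ and \ATLS\ formula $\varphi$ without $<$, the truth value of $\I_{[n]}\models\varphi$ is the same for all $n\ge N=\exp_{\kappa+2}(p(|\Sys|+|\varphi|))$. Moreover, $\MC_\infty$ is \PN-complete for \ATL\ and \ATLS, under both semantics.
\end{theorem}
\begin{proof}
Fix a game, and assume by symmetry that its constants are $1,\dots,k$. The \emph{pattern} of a tuple records which entries equal which constants and how the others are ordered. Call a profile \emph{ordered} if its actions depend only on observed Boolean values and patterns. Such a profile is a table of exponential size. It can be used over every $[n]$, and over the order $D_\infty$ consisting of the constants followed by a copy of $\Q$.

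A \emph{lasso} is a path from an initial configuration to one with an accepting control, followed by a non-empty path back to that same configuration. Over $[n]$, a profile loses iff it has a lasso. Thus an ordered profile without a lasso over $D_\infty$ wins over every $[n]$.

Lassos over $D_\infty$ can be detected in exponential time by Step~2 above, with patterns in place of skeletons. The role of Lemma~\ref{lem:skeleton}(c) is taken by the fact that two tuples with the same pattern are related by an automorphism of $D_\infty$. In condition~\eqref{eq:criterion} we require $u'=v$ instead of expansion. Each application of the closure rule adds one edge. So if there is a lasso, there is one with at most $2L$ edges, where $L$ is the number of possible triples. It uses at most $m=d(2L+1)$ values and can be moved into $[k+m]$ without changing patterns. Note that $m$ is exponential.

Now let $\sigma$ win over $[n]$. Colour each increasing $\kappa$-tuple of non-constants by the actions of $\sigma$ on all observations formed from its entries and the constants, with the entries referred to by position. The number of colours is doubly exponential. By the Erd\H{o}s--Rado bound for Ramsey's theorem~\cite{ER}, a suitable $p$ ensures that for $n\ge N$ there is a monochromatic set $H$ of size $m+\kappa$.

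Restrict $\sigma$ to the constants and the $m$ least elements of $H$. The restriction is ordered, because the non-constant values of any observation are the least elements of some $\kappa$-subset of $H$. By Lemma~\ref{lem:transfer}, this ordered profile wins over $[k+m]$. It therefore has no lasso over $D_\infty$.

Hence, for $n\ge N$, the game is won over $[n]$ iff some ordered profile has no lasso over $D_\infty$. This condition does not involve $n$, and $N$ does not depend on the sets of types that interpret the propositions. By induction, each subformula of $\varphi$ holds at the same types for all $n\ge N$. Lemma~\ref{lem:census} gives membership in \PN, and hardness is again the case $d=0$.
\end{proof}

The eventual truth value is thus found without going near the cutoff. The domains below the cutoff are much harder to handle. To show this, we represent relations by strategies, using one agent for each occurrence of a relation symbol as in Ackermann expansion (cf.~\cite{HMMT}).

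\begin{lemma}\label{lem:universal}
From a relational first-order sentence $\alpha=\forall\bar x\,\chi$, where $\chi$ is quantifier-free and may contain equality, one can construct in polynomial time an equality system, a coalition $A$ and a variable $\ok$ with the following property. For every non-empty $D$ and either semantics, $\I_D\models\coal{A}_\eta\mathrm{F}\,\ok$ iff $\alpha$ has a model with universe $D$.
\end{lemma}
\begin{proof}
Let $R_i(\bar x_i)$ list the occurrences of relational atoms in $\chi$. We may assume that there is at least one. The registers are $\bar x$ and a fresh tuple $\bar z_i$ for each $i$. Agent $a_i\in A$ observes only $\bar z_i$ and the current phase, and has actions $0$ and $1$.

In the first phase, the system loads arbitrary values into all registers. In the second, the agents act and the system enters a sink. The sink satisfies $\ok$ iff:
\begin{enumerate}
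\item[(i)] $a_i$ and $a_j$ chose the same action whenever $R_i$ and $R_j$ are the same symbol and $\bar z_i=\bar z_j$;
\item[(ii)] if $\bar z_i=\bar x_i$ for all $i$, then $\chi$ is true with the actions as truth values of the atoms.
\end{enumerate}
Condition (i) holds for all loaded values iff agents with the same symbol implement the same relation. In that case, (ii) holds for all loaded values iff these relations satisfy $\alpha$. All initial states have the same successors, so the two semantics agree.
\end{proof}

\TOWER\ is the class of problems decidable in time $\tow(f(n))$ for some elementary $f$. Completeness is with respect to elementary reductions~\cite{Schmitz}.

\begin{theorem}\label{th:tower}
$\MC_\forall$ is \TOWER-complete for \ATL\ and \ATLS, under both semantics. The cutoff in Theorem~\ref{th:cutoff} has no elementary bound.
\end{theorem}
\begin{proof}
\textbf{(Membership)} By Theorem~\ref{th:cutoff}, it suffices to check the finite systems $\I_{[n]}$ for $n_0\le n\le\max(n_0,N)$.

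\noindent\textbf{(Hardness)} Given $h\ge1$ in unary and a set of tiles with a corner tile $t_0$, consider tilings of the square of side $\tow(h)$ with $t_0$ at the origin. Deciding whether one exists is \TOWER-hard, by the standard encoding of Turing machine runs as tilings~\cite{BGG}. Appendix~\ref{app:tower} constructs, in exponential time, universal sentences $\alpha$ and $\beta$ such that:
\begin{itemize}
\item $\alpha$ has a model of finite size $n\ge1$ iff $n\le\tow(h)$;
\item if the tiling exists, then $\beta$ has models of all sizes $1,\dots,\tow(h)$;
\item if $\beta$ has a model of size $\tow(h)$, then the tiling exists.
\end{itemize}
Apply Lemma~\ref{lem:universal} to both sentences and run the two systems side by side, with shared phases. The formula
\[\coal{A_\alpha}_\eta\mathrm{F}\,\ok_\alpha\ \rightarrow\ \coal{A_\beta}_\eta\mathrm{F}\,\ok_\beta\]
holds for all $n\ge1$ iff the tiling exists. The instance for $\alpha$ alone has size $2^{O(h)}$ and changes its truth value after $n=\tow(h)$.
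\end{proof}

Data values can also stand for agents. An agent that observes an identifier register represents one participant for each identifier, and each participant has her own strategy. We now give these participants private states.

A \emph{population system} is an equality system in which each $v\in[n]$ also carries a local state $\lambda(v)$ from a finite set, initially $\lambda_0$. The constraint $\Trn$ may test the old and new local states of the values held in current and next registers. All other local states stay unchanged. Observations are as before, since local states can be copied into observable variables. We assume that protocols are never empty and require strategies to be legal at all observations. A profile is \emph{safe} over $[n]$ if no finite sequence of transitions that follows it leads from an initial state to a state satisfying a given variable $\mathsf{bad}$.

\begin{theorem}\label{th:population}
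It is decidable whether, in a given population system, a given coalition has a safe profile over $[n]$ for every $n$.
\end{theorem}
\begin{proof}
A run over a subset of $[n]$ is a run over $[n]$ in which the other participants stay idle. So safety passes to restrictions of a profile. If safe profiles exist for all $n$, the Ramsey argument of Theorem~\ref{th:cutoff}, without constants, gives a safe ordered profile over $[m]$ for every $m$. There are finitely many tables, so one of them is safe for infinitely many $m$, and hence for all. It remains to test a given table.

Write a state over $[n]$ as a Boolean valuation and a word of length $n$. Letter $v$ records $\lambda(v)$ and the registers that hold $v$. Put $s\preceq s'$ if the valuations agree and $s'$ arises from $s$ by inserting letters without registers. By Higman's lemma, $\preceq$ is a well-quasi-order. Insertion does not change patterns, so transitions under the table are monotone for $\preceq$.

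Consider a transition into a state above $s$. It remains such a transition after deleting all letters except those matched with $s$ and the at most $d$ others that held registers before the step. The minimal predecessors of the states above $s$ therefore have at most $|s|+d$ letters and can be computed. The backward algorithm for well-structured systems~\cite{ACJT} now computes the minimal states from which $\mathsf{bad}$ is reachable. Initial states are closed downwards, so the table is safe for all $n$ iff none of these minimal states is initial.
\end{proof}

Finally, we show that the choice of logic and the finiteness of the action sets are both necessary. Recall that \SLK~\cite{CLMM} quantifies over uniform memoryless strategies and binds them to agents. The strategies then stay in force under the knowledge operators $K_a$ and the temporal operators.

\begin{theorem}\label{th:undec}
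The problems $\MC_\Q$, $\MC_\infty$ and $\MC_\forall$ are undecidable for equality systems in each of the following settings:
\begin{enumerate}
\item[(a)] \SLK\ formulas with a single block of strategy quantifiers;
\item[(b)] \ATL\ formulas, when an action may be a data value that $\Trn$ compares with registers and other actions.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\gamma=Q_1x_1\dots Q_rx_r\,\chi$ be a relational first-order sentence without equality. In each setting we construct an instance that is true over $D$ iff $\gamma$ has a model with universe $D$. Models of $\gamma$ can be enlarged by duplicating elements. So the instance is true over $\Q$ iff $\gamma$ is satisfiable, and true for all large $n$ iff $\gamma$ is finitely satisfiable. Its negation is true for all $n$ iff $\gamma$ has no finite model. All three questions are undecidable~\cite{BGG}.

(a) Use the system of Lemma~\ref{lem:universal} for $\chi$, omit the first phase, and make all states of the second phase initial. Add agents $b_1,\dots,b_{r+1}$ with one action each, where $b_i$ observes the phase and $x_1,\dots,x_{i-1}$. Quantify existentially over a strategy for every agent, bind these strategies, and assert
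\[M_1\dots M_r\,K_{b_{r+1}}\mathrm{X}\,\ok,\]
where $M_i$ is $K_{b_i}$ if $Q_i=\forall$ and $\neg K_{b_i}\neg$ otherwise. If the strategies ever violate (i), then $K_{b_{r+1}}\mathrm{X}\,\ok$ is false at every initial state. Otherwise it expresses $\chi(\bar x)$ for the relations that they implement, and the whole assertion expresses $\gamma$.

(b) Skolemise $\gamma$ and flatten its terms, so that function symbols occur only in atoms $f(\bar x_i)=y$. Proceed as in Lemma~\ref{lem:universal}. The agent for such an atom outputs a data value, and in (ii) the atom is true iff this value equals $y$.
\end{proof}

\section{Related Work and Discussion}

The results of He et al.~\cite{HMMT} supply our \PN\ lower bounds, and their upper bounds for \ATL\ and \ATLS\ are the case $d=0$ of Theorem~\ref{th:main}. Their gap between \ATLS\ and \SLK\ is one of complexity. With data, it becomes the boundary of decidability.

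The closest earlier result is due to Klin, Kopczy\'nski, Ochremiak and Toru\'nczyk~\cite{KKOT}. They decide constraint satisfaction problems with infinitely many variables indexed by data, by showing that a solution exists iff an order-invariant one does. A safety game can be written as such a problem, so the safety case of Theorem~\ref{th:main} essentially follows from their work. Their argument rests on compactness, which does not preserve liveness. Example~\ref{ex:sensor} shows that order-invariant strategies are already insufficient for reachability.

Making a function canonical by a Ramsey argument is an established method~\cite{BPT}. For finite domains it goes back to Ramsey's work on universal sentences~\cite{Ramsey}, and Naor and Stockmeyer~\cite{NS} used it to make local distributed algorithms order-invariant. Theorems~\ref{th:cutoff} and~\ref{th:population} apply this idea to strategies. The table test in the latter is a coverability argument of the kind used for nets with ordered data~\cite{LNORW}.

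Skeletons are the embedding types used by Laver and Devlin in the Ramsey theory of $\Q$~\cite{Devlin,Todorcevic}. Expanding pairs adapt the loop criteria used for constraint temporal logics over the natural numbers and over trees~\cite{DD,KW}. Those works verify a given system. Our contribution is to show that every winning strategy can be replaced by one whose plays admit such a criterion.

Infinite-state multi-agent systems have been verified against temporal-epistemic specifications by finite abstraction~\cite{BLP}, without quantification over uniform strategies. Parameterised strategic properties were studied in~\cite{KL}, and safe coalition strategies for an unknown number of agents in~\cite{BBM}. In Theorem~\ref{th:population}, by contrast, participants have private states, see one another's identifiers, and may use different strategies for each population size.

\section{Conclusion}

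Unbounded data that are only copied and compared can be added to succinct systems without raising the complexity of \ATL\ or \ATLS\ under imperfect information. This holds although the strategies range over infinitely many observations and may have to break the symmetry of the data. The resulting algorithms work with tables whose size depends on the program and not on the range of its values. The exponential dependence on the number of variables remains, as the known lower bound requires.

We have not determined the complexity of the population problem, and our results for finite domains concern equality only. It would also be useful to know which other data domains admit both a Ramsey theorem for infinite substructures and a decidable loop criterion. On the practical side, the table test is a fixpoint computation over skeletons, which suggests implementing it symbolically on top of a solver that searches for the table.

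\appendix
\section{Borel strategies over the reals}\label{app:borel}

We prove Theorem~\ref{th:reals}(a). Hardness is the case $d=0$. For membership, fix a game. Let $C=\{0,1\}^\omega$, ordered lexicographically, and let $D^*$ arise from $\R$ by replacing each of the $k+1$ open intervals determined by the constants with a copy of $C$. Binary expansions and Cantor sets give Borel order embeddings $\R\to D^*$ and $D^*\to\R$ that fix the constants. By Lemma~\ref{lem:transfer}, it suffices to solve the game over $D^*$ with Borel strategies.

\paragraph{Skeletons of infinite words.}
A stretching $e$ acts on $z\in C$ by taking the limit of the images of the prefixes of $z$. The critical positions of a tuple are now the numbers $|u_i\wedge u_j|$ with $u_i\ne u_j$. There is one additional gap after the last critical position. It is infinite, and its branches are the classes of equal words. The skeleton consists of the critical columns followed by zeros.

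Lemma~\ref{lem:skeleton}(a) and the first sentence of (b) hold with the same proofs. In (c), we interleave the two last gaps instead of concatenating them. So it remains true that anything unchanged by stretchings depends only on the skeleton.

Expanding pairs are defined as before, with $|u_i|=\infty$, and Lemma~\ref{lem:expanding}(a) and (b) are unchanged. For (c), the last gap of $E(v)$ contains infinitely many blocks $B_t$, each containing every column that is constant on branches. Hence the last gap of $E(u)$ is a subsequence of it.

Steps~2 and~3 of Theorem~\ref{th:main} use only these facts. Canonical profiles can therefore be tested in exponential time. They are Borel, because the tuples with a given skeleton form a Borel set.

\paragraph{Canonical profiles suffice.}
In place of Milliken's theorem we use Blass's theorem~\cite{Blass,Todorcevic}:
\begin{quote}
For every perfect $X\subseteq C$ and finite Borel colouring of the increasing $r$-tuples from $X$, there is a perfect $Y\subseteq X$ with the following property. Among the tuples $z_1<\dots<z_r$ from $Y$ for which the numbers $|z_i\wedge z_{i+1}|$ are distinct, the colour depends only on the relative order of these numbers.
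\end{quote}
Let $\sigma$ be a winning Borel profile. Colour $z_1<\dots<z_r$ by the actions of $\sigma$ on all observations whose words are among $z_1,\dots,z_r$, with the words referred to by position. Apply the theorem for $r=1,\dots,d$ in turn, and let $Y$ be the final perfect set.

Choose branching nodes $t_w$ of the tree of prefixes of $Y$, for $w\in T$, such that $t_wb\sqsubseteq t_{wb}$. Do so listing $w$ by length and then lexicographically, and make each node longer than all earlier ones. Let $f(z)$ be the limit of $t_w$ over the prefixes $w$ of $z$. Then $f:C\to Y$ is a continuous order embedding, and $f(z)\wedge f(z')=t_{z\wedge z'}$ for $z\ne z'$.

For $z_1<\dots<z_r$, the words $z_i\wedge z_{i+1}$ are distinct. So the numbers $|f(z_i)\wedge f(z_{i+1})|$ are distinct. They are ordered as the numbers $|z_i\wedge z_{i+1}|$, with ties broken by $i$, and this order is determined by the skeleton. Applying $f$ in every copy of $C$, we conclude that $\sigma\circ f$ is canonical. It wins by Lemma~\ref{lem:transfer}, and Lemma~\ref{lem:census} completes the proof.

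\section{Construction of the sentences for the \TOWER\ lower bound}\label{app:tower}

We construct the sentences used in Theorem~\ref{th:tower}. For a universe $U$, put
\[S_h=U,\qquad S_{h-1}=U^3,\qquad S_{j-1}=S_j\times S_j\quad(1\le j<h).\]
Define $\delta_j:S_j\times S_j\to S_{j-1}$ by $\delta_h(x,y)=(x,y,x)$ and by $\delta_j(x,y)=(x,y)$ for $j<h$. Also put $\gamma(x,y)=(x,y,y)\in S_{h-1}$ for $x,y\in U$. These maps only rearrange variables. The axioms below are therefore universal relational sentences over $U$, with relations of arity $2^{O(h)}$.

The sentence $\alpha$ uses relations $\prec_j$ on $S_j$ for $0\le j\le h$, and $\Bit_j\subseteq S_j\times S_{j-1}$ for $1\le j\le h$. It states:
\begin{enumerate}
\item[(1)] Each $\prec_j$ is a strict partial order whose incomparability relation $\approx_j$ is an equivalence. The order $\prec_0$ is empty, and $\approx_h$ is equality.
\item[(2)] If $q\approx_{j-1}q'$, then $\Bit_j(x,q)\leftrightarrow\Bit_j(x,q')$.
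\item[(3)] If $x\prec_jy$ and $p=\delta_j(x,y)$, then $\neg\Bit_j(x,p)$ and $\Bit_j(y,p)$. Moreover, $\Bit_j(x,q)\leftrightarrow\Bit_j(y,q)$ whenever $p\prec_{j-1}q$.
\end{enumerate}

In a finite model, let $n_j$ be the number of $\approx_j$-classes, numbered in increasing order from $0$. By (2), each $x\in S_j$ defines a binary number $\mathrm{val}_j(x)<2^{n_{j-1}}$. By (3), $x\prec_jy$ implies $\mathrm{val}_j(x)<\mathrm{val}_j(y)$, and $\delta_j(x,y)$ marks the most significant position where they differ. Thus $n_0=1$ and $n_j\le2^{n_{j-1}}$, so $|U|=n_h\le\tow(h)$. If $|U|=\tow(h)$, then $\mathrm{val}_h$ is an order isomorphism onto $\{0,\dots,\tow(h)-1\}$.

Conversely, let $U=\{0,\dots,n-1\}$ with $n\le\tow(h)$. Define maps $\pi_j:S_j\to\{0,\dots,\tow(j)-1\}$ downwards from the inclusion $\pi_h$. If $\pi_j(x)\ne\pi_j(y)$, let $\pi_{j-1}(\delta_j(x,y))$ be the most significant position where these numbers differ. Choose the other values arbitrarily. Let $x\prec_jy$ mean $\pi_j(x)<\pi_j(y)$, and let $\Bit_j(x,q)$ mean that bit $\pi_{j-1}(q)$ of $\pi_j(x)$ is $1$. This is a model of $\alpha$. The values $\pi_{h-1}(\gamma(x,y))$ can be chosen freely, since $\gamma$ is injective and its image contains no $\delta_h(x',y')$ with $x'\ne y'$.

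The sentence $\beta$ adds one binary relation for each tile, states that these relations partition $U^2$, and requires:
\begin{enumerate}
\item[(4)] If $\neg\Bit_h(x,\gamma(x,x))$, then the tile at $(x,x)$ is $t_0$.
\item[(5)] If $x\prec_hx'$ and $q=\gamma(x,x')$, then at least one of the following holds:
\begin{itemize}
\item $q\prec_{h-1}\delta_h(x,x')$, and $\neg\Bit_h(x,q)\vee\Bit_h(x',q)$;
\item for all $y$, the tiles at $(x,y)$ and $(x',y)$ match horizontally, and those at $(y,x)$ and $(y,x')$ match vertically.
\end{itemize}
\end{enumerate}
For numbers $x<x'$, we have $x'=x+1$ iff $x$ has only ones and $x'$ has only zeros below their most significant differing position. The first alternative in (5) says that $q$ is a counterexample to this.

In a model of size $\tow(h)$, the premise of (4) holds for the element with value $0$. The first alternative in (5) fails for consecutive elements. The tile relations therefore form a tiling with $t_0$ at the origin.

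Conversely, given a tiling and $n\le\tow(h)$, restrict the tiling to $U^2$ in the model built above. For $x\ne0$, let $\pi_{h-1}(\gamma(x,x))$ be the position of a $1$ in $x$. For $x'>x+1$, let $\pi_{h-1}(\gamma(x,x'))$ be a counterexample position. Then (4) and (5) hold, so $\beta$ has a model of size $n$.

\end{document}
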